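\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CL}{{\mathcal{L}}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}

\begin{document}

\title[Pure infiniteness by finite sections]
{Pure infiniteness of labeled graph $C^*$-algebras by finite sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the two main theorems of
Jeong, Kang and Park on purely infinite labeled graph $C^*$-algebras.
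The first produces infinite projections in hereditary subalgebras of
$C^*(E,\CL,\CE)$. The second says that, for a strongly disagreeable
labeled space, pure infiniteness can be tested on the generating
projections. Both are deduced from one norm estimate for finite matrices.
The estimate holds in every representation of the labeled space, so
no gauge action, conditional expectation, uniqueness theorem or
description of ideals is needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Cuntz's notion of a purely infinite simple $C^*$-algebra has been carried
over to the non-simple case in two ways. One may ask for an infinite
projection in each nonzero hereditary subalgebra, which is called the
{\it property} (IH) in \cite{JKP}. Or one may use the definition of
Kirchberg and R\o rdam \cite{KR}, for which we reserve the words
{\it purely infinite}. For graph $C^*$-algebras the first property was
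characterized in \cite{BPRS, KPR} and the second in \cite{HS}.

For labeled graph $C^*$-algebras, the simple case was treated by Bates and
Pask \cite[Theorem 6.9]{BP2}. Jeong, Kang and Park then obtained the
following two theorems, under the standing assumption recalled in Section 2.

\begin{thm}\label{intro-IH} {\rm (\cite[Theorem 1.3]{JKP})}
Suppose that $(E,\CL,\CE)$ is disagreeable and that every vertex connects
to a loop. Then the property {\rm (IH)} holds for $C^*(E,\CL,\CE)$.
\end{thm}

\begin{thm}\label{intro-PI} {\rm (\cite[Theorem 1.4]{JKP})}
Suppose that $(E,\CL,\CE)$ is strongly disagreeable. Then
$C^*(E,\CL,\CE)$ is purely infinite if and only if all its quotients have
the property {\rm (IH)}, if and only if $p_A$ is properly infinite for all
nonempty $A\in\CE$.
\end{thm}

The difficulty in Theorem~\ref{intro-PI} is to find a copy of a generating
projection in each nonzero hereditary subalgebra of each quotient.
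In \cite{JKP} this takes four steps. A Cuntz-Krieger uniqueness theorem is
proved for quotient labeled spaces. It is used to show that all ideals are
gauge-invariant. The quotients are then identified by the classification
of gauge-invariant ideals in \cite{JKimP}. Finally the projection is found
with the faithful conditional expectation of the quotient onto its AF core.
Condition (K) for Boolean dynamical systems \cite{CK} also controls the
ideals through a uniqueness theorem. There are general criteria for Fell
bundles \cite{KS} and for ample groupoids \cite[Theorem B]{BL} as well.
To apply them one must first construct a model for the algebra, as in
\cite{COP}, and verify exactness and residual freeness conditions for it.

The purpose of this paper is to replace these steps by a direct computation.
To a polynomial $c$ in the generators we attach a finite matrix whose
entries are combinations of the commuting generating projections.
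The Cuntz-Krieger relation shows that its norm is at least $\|c\|$, up to
an arbitrarily small error, and an aperiodic word realizes its entries as
compressions of $c$. The computation uses only the defining relations.
It can therefore be done in an arbitrary quotient, without knowing what the
quotient is.

The ingredients have the following sources. The matrix is a finite section
in the sense of Skalski and Zacharias, and (\ref{fejer}) below is a variant
of \cite[Lemma 1.1]{SZ}, which they use to study approximation properties of
Pimsner algebras. Compression by an aperiodic word goes back to
Cuntz \cite{C}. Passing from an invertible compression to a projection is
standard; see \cite[Proposition 5.3]{BPRS} and \cite{BP2, JKP}.
Our contribution is to use finite sections in place of both the conditional
expectation and the ideal theory. The resulting
Proposition~\ref{prop-key} may be compared with the reduction theorem for
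Leavitt labelled path algebras \cite[Theorem 3.8]{GNN}, which is purely
algebraic and involves no norm estimate.

\vskip 1pc

Section 2 contains the definitions and the facts that we quote.
In Section 3 we make the computation and prove Theorem~\ref{intro-IH}
(Theorem~\ref{thm-IH}.(a)). For completeness we add the partial converse
given in \cite{JKP}. In Section 4 we prove Theorem~\ref{intro-PI}
(Theorem~\ref{thm-PI}). No result of \cite{JKP} is used.

\section{Preliminaries}

\subsection{Labeled spaces}

Let $E=(E^0,E^1,r,s)$ be a countable directed graph and $\CL:E^1\to\CA$ a
map onto an alphabet, extended to paths letter by letter. We write $\CA^*$
for the set of all finite words, including the empty word $\ep$.
Two words are {\it comparable} if one is an initial segment of the other.
For $A\subset E^0$ and $\af\in\CA^*$, the {\it relative range} $r(A,\af)$
is the set of ranges of the paths that start in $A$ and have label $\af$.
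Thus $r(A,\ep)=A$ and $r(r(A,\af),\bt)=r(A,\af\bt)$. Put $r(\af):=r(E^0,\af)$.

Let $\CE$ be the smallest family of subsets of $E^0$ that contains $r(\af)$
for all $\af\neq\ep$ and is closed under finite unions, finite
intersections, relative complements and relative ranges.

\vskip .5pc
\noindent{\bf Assumption.} As in \cite{JKP}, $E$ has no sinks and the
labeled space $(E,\CL,\CE)$ is weakly left-resolving, set-finite and
receiver set-finite. That is, $r(A\cap C,\af)=r(A,\af)\cap r(C,\af)$ for
$A,C\in\CE$, and the paths of a given length that start or end in a given
$A\in\CE$ carry only finitely many labels.
\vskip .5pc

If $v$ is not a source and $l\geq1$, the {\it generalized vertex} $[v]_l$
is the set of vertices that receive the same labels of lengths $1,\dots,l$
as $v$. These sets belong to $\CE$, and each $A\in\CE$ is, for all large
$l$, a finite union of sets $[v]_l$
(\cite[Proposition 2.4]{BP2}, \cite[Proposition 2.3]{JKK}).

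A {\it loop} is a pair $(\af,C)$ with $\af\neq\ep$, $C\in\CE$ and
$\emptyset\neq C\subset r(C,\af)$. One says that {\it every vertex connects
to a loop} if each $[v]_l$ admits a loop $(\af,C)$ and pairwise
incomparable nonempty words $\dt_1,\dots,\dt_m$ with
$C\subset\cup_i\, r([v]_l,\dt_i)$.

\subsection{Disagreeable labeled spaces}

A nonempty family $H\subset\CE$ is {\it hereditary} if it is closed under
finite unions, relative ranges and passing to subsets in $\CE$. It is
{\it saturated} if it contains every $A\in\CE$ such that $r(A,\af)\in H$
for all $\af\neq\ep$. An example is $H=\{\emptyset\}$.

\begin{dfn}\label{def-dis} (\cite{BP2, JKP})
Let $H$ be hereditary and saturated. We call $[v]_l$
{\it disagreeable modulo $H$} if there are arbitrarily long words $\ld$
with $r([v]_l,\ld)\notin H$ that have no factorization
$\ld=\bt\ld'=\ld'\gm$ into nonempty words with $|\bt|=|\gm|\leq l$.
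The labeled space is
\begin{enumerate}
\item[(a)] {\it disagreeable} if, for each $v$ that is not a source,
$[v]_l$ is disagreeable modulo $\{\emptyset\}$ for all large $l$;
\item[(b)] {\it strongly disagreeable} if, for each hereditary saturated
$H$, every $[v]_l\notin H$ is disagreeable modulo $H$.
\end{enumerate}
\end{dfn}

\noindent
In \cite{JKP}, (b) is phrased in terms of the quotient labeled space
$(E,\CL,\CE/H)$, in which $[A]\neq[\emptyset]$ means $A\notin H$.
The factors $\bt,\ld',\gm$ are there required to have ranges outside $H$.
This is automatic, since $H$ is hereditary and $r(\ld)\notin H$.

A word $\ld$ has {\it period} $d\geq1$ if $\ld_i=\ld_{i+d}$ whenever
$1\leq i\leq|\ld|-d$. We call $\ld$ {\it $L$-aperiodic} if it has no period
$d\leq L$. For $|\ld|>l$, the absence of factorizations in
Definition~\ref{def-dis} says exactly that $\ld$ is $l$-aperiodic.

\subsection{Representations and their $C^*$-algebras}

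A {\it representation} of $(E,\CL,\CE)$ consists of projections $P_A$,
$A\in\CE$, and partial isometries $S_a$, $a\in\CA$, in a $C^*$-algebra,
subject to
\begin{enumerate}
\item[(i)] $P_\emptyset=0$, $P_{A\cap C}=P_AP_C$ and
$P_{A\cup C}=P_A+P_C-P_{A\cap C}$,
\item[(ii)] $P_AS_a=S_aP_{r(A,a)}$,
\item[(iii)] $S_a^*S_a=P_{r(a)}$, and $S_a^*S_b=0$ for $a\neq b$,
\item[(iv)] $P_A=\sum_{a} S_aP_{r(A,a)}S_a^*$.
\end{enumerate}
Any of these elements may be zero. The algebra $C^*(E,\CL,\CE)$ is generated
by a universal representation $\{s_a,p_A\}$, in which $p_A\neq0$ for
$A\neq\emptyset$ (\cite[Theorem 4.5]{BP1}; see also \cite{BCP}).

Put $S_\af:=S_{\af_1}\cdots S_{\af_{|\af|}}$ and $S_\ep:=1$.
Induction on length gives
\begin{gather}
P_AS_\af=S_\af P_{r(A,\af)},\qquad S_\af^*P_AS_\af=P_{r(A,\af)},\label{R1}\\
S_\af^*S_\af=P_{r(\af)}\ \ (\af\neq\ep),\qquad
S_\af^*S_\bt=0\ \ (\af,\bt\text{ incomparable}),\label{R2}\\
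P_A=\sum_{|\gm|=n}S_\gm P_{r(A,\gm)}S_\gm^*\qquad(n\geq0).\label{R3}
\end{gather}
The sums in (iv) and (\ref{R3}) are finite by set-finiteness.
By (\ref{R1}) and (\ref{R2}), the elements $S_\mu P_AS_\nu^*$ with
$A\subset r(\mu)\cap r(\nu)$ span a dense $*$-subalgebra of $C^*(S_a,P_A)$.
We call its elements {\it polynomials}.

\subsection{Infinite projections}

A projection is {\it infinite} if it is Murray-von Neumann equivalent to a
proper subprojection of itself. This property passes to equivalent
projections and to larger ones. A nonzero projection is
{\it properly infinite} if it has two orthogonal subprojections equivalent
to itself. About pure infiniteness we use the same two general facts as
\cite{JKP}.

\begin{thm}\label{thm-KR} {\rm (\cite[Proposition 4.7 and Theorem 4.16]{KR})}
A $C^*$-algebra all of whose quotients have the property {\rm (IH)} is purely
infinite. In a purely infinite $C^*$-algebra, all nonzero projections are
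properly infinite.
\end{thm}

\section{The property (IH) for labeled graph $C^*$-algebras}

\subsection{Hereditary subalgebras in aperiodic representations}

Disagreeability is used only through the following property.

\begin{dfn}
A representation $\{S_a,P_A\}$ is {\it aperiodic} if, whenever $P_A\neq0$
and $L\geq1$, there is an $L$-aperiodic word $\ld$ with $P_AS_\ld\neq0$.
\end{dfn}

\begin{lem}\label{lem-ap}
\begin{enumerate}
\item[(a)] If $(E,\CL,\CE)$ is disagreeable, its universal representation is
aperiodic.
\item[(b)] If $(E,\CL,\CE)$ is strongly disagreeable, all its representations
are aperiodic.
\end{enumerate}
\end{lem}

\begin{proof}
The family $H:=\{A:P_A=0\}$ is hereditary by (i) and (\ref{R1}), and
saturated by (iv). Given $A\notin H$ and $L$, there is a set
$[v]_l\subset A$ with $l\geq L$ that is disagreeable modulo $H$.
In case (a), where $H=\{\emptyset\}$, fix $v\in A$ and take $l$ large.
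In case (b), write $A$ as a finite union of sets $[v]_l$ with $l\geq L$ and
take one outside $H$. Definition~\ref{def-dis} now gives an $l$-aperiodic
$\ld$ with $r(A,\ld)\notin H$, and $P_AS_\ld\neq0$ by (\ref{R1}).
\end{proof}

If $\ld$ is $L$-aperiodic and $\gm\neq\gm'$ have length at most $L$, then
$\gm\ld$ and $\gm'\ld$ are incomparable. This is clear when $|\gm|=|\gm'|$,
and otherwise comparability would make $\big||\gm|-|\gm'|\big|$ a period of
$\ld$. By (\ref{R1}) and (\ref{R2}) we then have, in any representation,
\begin{equation}\label{orth}
S_{\gm\ld}^*S_{\gm'\ld}=0\quad\text{and}\quad
S_{\gm\ld}^*P_AS_{\gm'\ld}=0\quad(A\in\CE).
\end{equation}

The next lemma is the computation announced in the Introduction.

\begin{lem}\label{lem-section}
Let $c$ be a polynomial in an arbitrary representation $\{S_a,P_A\}$, and
let $0<\theta<\|c\|$. There are an integer $L$, a finite set $F$ of words of
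length at most $L$, and a matrix $M=(M_{\af\bt})_{\af,\bt\in F}$ over
${\rm span}\{P_A:A\in\CE\}$ such that $\|M\|>\theta$ and
\begin{equation}\label{entries}
S_{\af\ld}^*\,c\,S_{\bt\ld}=S_\ld^*M_{\af\bt}S_\ld\qquad(\af,\bt\in F)
\end{equation}
for every $L$-aperiodic word $\ld$.
\end{lem}

\begin{proof}
Write $c=\sum_j t_jc_j$, where $t_j\in\mathbb C$,
$c_j=S_{\mu_j}P_{A_j}S_{\nu_j}^*$ and $A_j\subset r(\mu_j)\cap r(\nu_j)$.
Fix $k\geq1$ with $|\mu_j|,|\nu_j|\leq k$ for all $j$, and put
$d_j:=\big||\mu_j|-|\nu_j|\big|$. For $N>k$, let $L:=k+N$ and consider the
finite sets
$$\Gamma_j:=\{\gm\in\CA^*:\ r(A_j,\gm)\neq\emptyset,\ \
k\leq|\mu_j\gm|<L,\ \ k\leq|\nu_j\gm|<L\}.$$
Let $F$ consist of all $\mu_j\gm$ and $\nu_j\gm$ with $\gm\in\Gamma_j$.
With $e_{\af,\bt}$ denoting matrix units, set
$$M:=\sum_jt_jM^{(j)},\qquad
M^{(j)}:=\sum_{\gm\in\Gamma_j}e_{\mu_j\gm,\,\nu_j\gm}\otimes P_{r(A_j,\gm)}.$$

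Let $R$ be the row $(S_\af)_{\af\in F}$. At most $N$ lengths occur in $F$,
and the projections $S_\af S_\af^*$ with $|\af|$ fixed are mutually
orthogonal. So $\|R\|^2=\|\sum_{\af}S_\af S_\af^*\|\leq N$.
The inequalities defining $\Gamma_j$ allow exactly $N-d_j$ values of
$|\gm|$, and by (\ref{R3}) each value contributes $c_j$ to $RM^{(j)}R^*$.
Therefore
\begin{equation}\label{fejer}
\frac1N\,RMR^*=\sum_j\Big(1-\frac{d_j}{N}\Big)t_jc_j .
\end{equation}
The left side has norm at most $\|M\|$, and the right side tends to $c$ as
$N\to\infty$. Hence $\|M\|>\theta$ for large $N$.

It is enough to check (\ref{entries}) for $c_j$ and $M^{(j)}$.
Since $|\af|,|\bt|\geq k$, both sides vanish unless $\af=\mu_j\gm$ and
$\bt=\nu_j\gm'$ for some words $\gm,\gm'$. In that case the left side is
$S_{\gm\ld}^*P_{A_j}S_{\gm'\ld}$. If $\gm=\gm'$, both sides equal
$S_\ld^*P_{r(A_j,\gm)}S_\ld$. If $\gm\neq\gm'$, then $M^{(j)}_{\af\bt}=0$,
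and the left side vanishes by (\ref{orth}).
\end{proof}

\begin{prop}\label{prop-key}
Let $\{S_a,P_A\}$ be an aperiodic representation and $B:=C^*(S_a,P_A)$.
Each nonzero hereditary $C^*$-subalgebra $B_0$ of $B$ contains a projection
equivalent in $B$ to some $P_C\neq0$.
\end{prop}

\begin{proof}
Take a positive $b\in B_0$ of norm one and a polynomial $c$ with
$\|b-c\|<\frac12$. Apply Lemma~\ref{lem-section} with $\theta=\frac12$.
Splitting the finitely many sets that occur in $M$ into disjoint pieces, we
can write $M=\sum_i m_i\otimes P_{D_i}$ with scalar matrices $m_i$ and
mutually orthogonal nonzero projections $P_{D_i}$. One summand
$m\otimes P_D$ satisfies $\|m\|=\|M\|>\frac12$. Choose unit vectors
$\xi,\eta\in\mathbb C^F$ with $\langle m\xi,\eta\rangle=\|m\|$, and an
$L$-aperiodic word $\ld$ with $P_DS_\ld\neq0$.
For $C:=r(D,\ld)$ we have $S_\ld P_C=P_DS_\ld$, so $P_C\neq0$. Set
$$x:=\sum_{\bt\in F}\xi_\bt S_{\bt\ld}P_C,\qquad
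y:=\sum_{\af\in F}\eta_\af S_{\af\ld}P_C.$$
These are contractions by (\ref{orth}), and (\ref{entries}) gives
$$y^*cx=\sum_{\af,\bt}\overline{\eta_\af}\,\xi_\bt\,
S_\ld^*P_DM_{\af\bt}P_DS_\ld=\|m\|P_C.$$
Since $\|y^*bx-y^*cx\|<\frac12<\|m\|$, the element $y^*bx$ has an inverse
$g$ in $P_CBP_C$. With $z:=bx$, we get
$P_C=(gy^*z)^*(gy^*z)\leq\|g\|^2z^*z$, so $z^*z$ is invertible in
$P_CBP_C$. Then $u:=z(z^*z)^{-1/2}$ satisfies $u^*u=P_C$ and
$uu^*\in bBb\subset B_0$.
\end{proof}

\subsection{Loops and the property (IH)}

Part (a) of the next theorem contains Theorem~\ref{intro-IH}.
Part (b) is the partial converse from \cite{JKP}, and is not needed for
either main theorem. Call a nonempty set in $\CE$ {\it minimal} if it has no
nonempty proper subset in $\CE$. Condition $(*)$ of \cite{JKP} asks that each
nonempty set in $\CE$ contain a minimal set, and that each relative range of
a minimal set be a finite union of minimal sets.

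\begin{thm}\label{thm-IH}
Let $(E,\CL,\CE)$ be disagreeable.
\begin{enumerate}
\item[(a)] If every vertex connects to a loop, then each nonzero hereditary
$C^*$-subalgebra of $C^*(E,\CL,\CE)$ contains an infinite projection, which
can be chosen equivalent to some $p_A$.
\item[(b)] If $(*)$ holds and $C^*(E,\CL,\CE)$ has the property {\rm (IH)},
then every vertex connects to a loop.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem-ap}.(a) and Proposition~\ref{prop-key}, it suffices to
show that $p_A$ is infinite for $A\neq\emptyset$. As $A$ contains a
generalized vertex, there are a loop $(\af,C)$ and pairwise incomparable
words $\dt_i$ such that $C$ is a finite disjoint union of sets
$C_i\subset r(A,\dt_i)$ in $\CE$. The element $w:=\sum_is_{\dt_i}p_{C_i}$
satisfies $w^*w=p_C$ and $p_Aw=w$. So it suffices to show that $p_C$ is
infinite.

Since $C\subset r(C,\af)$, the element $u:=s_\af p_C$ satisfies $u^*u=p_C$
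and $p_Cu=u$. If $p_C$ were finite, $u$ would be a unitary in the corner of
$p_C$, and so
$$p_C=u^n(u^n)^*=s_{\af^n}p_Cs_{\af^n}^*\qquad(n\geq1).$$
By (\ref{R2}), every $\ld$ with $p_Cs_\ld\neq0$ would then be an initial
segment of a power of $\af$, and would have period $|\af|$.
This contradicts Lemma~\ref{lem-ap}.(a).

(b) Given $[v]_l$, choose a minimal set $A\subset[v]_l$. Let $G$ be the
graph whose vertices are the minimal subsets of the sets $r(A,\af)$,
$\af\in\CA^*$, with an edge $e=(C,a,C')$ from $C$ to $C'$ whenever
$C'\subset r(C,a)$. A closed path in $G$ at $C\subset r(A,\af)$ with label
$\bt\neq\ep$ gives a loop $(\bt,C)$ with $C\subset r([v]_l,\af\bt)$, as
required. Suppose that there is no such path.

Put $t_e:=s_ap_{C'}$. Then $p_Ct_e=t_e$ and $t_e^*t_e=p_{C'}$.
Also $t_e^*t_f=0$ for $e\neq f$, because $a$ and $C'$ determine $C$ in a
weakly left-resolving space. For a path $\sigma$ in $G$, let $t_\sigma$ be
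the corresponding product, with $t_C:=p_C$ for a path of length zero.
A finite subgraph of $G$ has finitely many paths, so its elements
$t_\sigma t_\tau^*$ span a finite-dimensional $*$-algebra.
Thus the $t_\sigma$ generate an AF algebra.

If $C\subset r(A,\mu)$ is minimal, then $(*)$ and induction on $|\mu|$ give
$s_\mu p_C=t_\sigma$ for a path $\sigma$ from $A$ to $C$. Moreover
$p_As_\mu p_Ds_\nu^*p_A$ is the finite sum of $(s_\mu p_C)(s_\nu p_C)^*$
over the minimal sets $C\subset r(A,\mu)\cap D\cap r(A,\nu)$.
So the corner $p_AC^*(E,\CL,\CE)p_A$ lies in this AF algebra and contains no
infinite projection, contrary to (IH).
\end{proof}

\section{Pure infiniteness of labeled graph $C^*$-algebras}

In this section we apply Proposition~\ref{prop-key} to quotients.

\begin{thm}\label{thm-PI}
For a strongly disagreeable labeled space $(E,\CL,\CE)$, the following
conditions are equivalent:
\begin{enumerate}
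\item[(a)] All quotients of $C^*(E,\CL,\CE)$ have the property {\rm (IH)}.
\item[(b)] The algebra $C^*(E,\CL,\CE)$ is purely infinite.
\item[(c)] $p_A$ is properly infinite for all nonempty $A\in\CE$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm-KR} gives (a) $\Rightarrow$ (b) $\Rightarrow$ (c).
Assume (c), and let $\pi:C^*(E,\CL,\CE)\to B$ be a quotient map.
Then $B$ is generated by the representation $\{\pi(s_a),\pi(p_A)\}$, which is
aperiodic by Lemma~\ref{lem-ap}.(b). By Proposition~\ref{prop-key}, each
nonzero hereditary subalgebra of $B$ contains a projection equivalent to
some $\pi(p_C)\neq0$. Let $q_1,q_2\leq p_C$ be orthogonal projections
equivalent to $p_C$. Then $\pi(q_2)\neq0$, so
$\pi(p_C)\sim\pi(q_1)\lneq\pi(p_C)$. Thus $\pi(p_C)$ is infinite, and (a)
follows.
\end{proof}

\begin{remark}
The results on ideals that precede this theorem in \cite{JKP} are now
consequences. By Proposition~\ref{prop-key}, each nonzero ideal of the
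algebra generated by an aperiodic representation contains some $P_C\neq0$.
This gives the Cuntz-Krieger uniqueness theorem for disagreeable labeled
spaces. In the strongly disagreeable case, let $I$ be an ideal of
$C^*(E,\CL,\CE)$ and let $I_0$ be the ideal generated by the projections
$p_A$ in $I$. Then $I/I_0$ contains no nonzero $p_C+I_0$, so $I=I_0$.
In particular $I$ is gauge-invariant.
\end{remark}

\end{document}
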